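\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}[1]{\mathbf{B}^{#1}}
\newcommand{\origin}{\mathbf{0}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\parenth}[1]{\left(#1\right)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inrad}{inrad}

\title{The Sharp Volume Bound for John Ellipsoids of Revolution}
\author{Claude}
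\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A largest \emph{ellipsoid of revolution} in a convex body $K\subset\R^d$ controls the volume of the section of $K$ by the axis of revolution. Ivanov, L\'angi, Nasz\'odi and Sagmeister proved such a bound, with the constant known for sections of bodies in John position.

We find the optimal constant in every dimension and codimension, and we describe all cases of equality. More generally, we obtain the optimal bound for $k$-dimensional affine subspaces of the axis, at each distance from the center up to that of the $k$-faces of the circumscribed regular simplex.

When the axis is the whole space, this is the sharp bound for sections of convex bodies in John position. In particular, for every $k$, the largest $k$-dimensional sections of a regular simplex through its centroid are exactly those that contain $k$ vertices.
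\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ball \cite{Ba91}, the ratio of the volume of a convex body to that of its John ellipsoid is largest for simplices. If the body and the ellipsoid are both cut by a subspace through the center of the ellipsoid, Ball's method still bounds the ratio of the volumes \cite{Di17,AB23}, but the resulting constant is no longer attained. Ivanov, L\'angi, Nasz\'odi and Sagmeister \cite{ILNS} showed that this bound needs much less than the John ellipsoid: maximality among ellipsoids of revolution about the subspace is enough. The purpose of this paper is to prove the sharp bound under the same weak assumption.

\subsection{The volume ratio along the axis}
We use the terminology of \cite{ILNS}.

\begin{dfn}
Let $F$ be a linear subspace of $\R^d$. An \emph{$F$-operator} is an invertible linear operator that maps $F$ onto itself and acts on $F^\perp$ as a multiple of the identity. An \emph{ellipsoid of revolution with axis $F$} is a translate of the image of the unit ball $\ball{d}$ under an $F$-operator. A convex body $K$ is in \emph{John position with fixed axis $F$} if $\ball{d}\subset K$, and no ellipsoid of revolution with axis $F$ in $K$ has larger volume than $\ball{d}$.
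\end{dfn}

For $F=\R^d$, this is the usual John position. A body in the usual John position, such as the regular simplex $\Delta_J^d$ circumscribed about $\ball{d}$, is in John position with every fixed axis.

Let $\dim F=s\geq1$, and suppose that an origin-centered ellipsoid $E$ has the largest volume among the ellipsoids of revolution with axis $F$ in $K$. The volume bound in \cite[Theorem~1.7]{ILNS} reads
\begin{equation}\label{eq:old}
\frac{\vol_s(K\cap F)}{\vol_s(E\cap F)}\leq
\frac{1}{(s+1)^{\frac{d-s}{2(d+1)}}}
\parenth{\frac{d(d+1)}{s(s+1)}}^{\frac s2}
\frac{\vol_s\Delta_J^s}{\vol_s\ball{s}}.
\end{equation}
Its authors point out an obstacle to reaching the optimal constant by a direct use of the Brascamp--Lieb inequality \cite[Section~5.5]{ILNS}.

\begin{problem}[Section by the axis]\label{prob:central}
For given $d$ and $s$, find the smallest constant that can stand on the right-hand side of \eqref{eq:old}.
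\end{problem}

\subsection{A more general problem}
For a body without central symmetry, the central section need not be the largest one in its direction. So it is natural to prescribe the distance from the center as well.

\begin{problem}[Affine sections]\label{prob:affine}
Let $H$ be a $k$-dimensional affine subspace of $F$ at distance $h$ from the origin. Find the maximum of $\vol_k(K\cap H)$ over the convex bodies $K$ in John position with fixed axis $F$.
\end{problem}

Most earlier work concerns the single body $K=\Delta_J^d$; see the survey \cite{NT23}. Webb \cite{We96} proved that its largest central hyperplane sections are those containing $d-1$ vertices, and his thesis \cite{WeT} also treats central lines and planes. Dirksen \cite{Di17} extended the hyperplane result to $h\leq1$. For central sections of arbitrary dimension, he proved \eqref{eq:old} for the simplex, and he obtained the sharp bound under the extra assumption that every vertex is close enough to the subspace. Brazitikos and Pandis \cite{BP26} gave another approach to hyperplanes near the centroid, and K\"onig \cite{Ko21,Ko23} dealt with hyperplanes far from it. Two neighboring questions were settled recently: the smallest central hyperplane sections of the simplex \cite{AG26}, and the largest sections of the cube \cite{Ky26}.

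For an arbitrary body in John position, Ball \cite{Ba92} showed that no $k$-dimensional ellipsoid in the body has larger volume than the inball of a $k$-face of $\Delta_J^d$; see \cite{BG25} for refinements in terms of asymmetry. Together with \cite{Ba91}, this shows that no $k$-dimensional section is larger than such a face. It solves Problem~\ref{prob:affine} for $F=\R^d$ at the distance of these faces from the origin,
\[
h_{d,k}=\sqrt{\frac{d(d-k)}{k+1}}.
\]
Alonso-Guti\'errez and Brazitikos \cite{AB23} proved \eqref{eq:old} for bodies in John position, along with a bound for affine sections that is sharp at $h=h_{d,k}$. Further estimates, under conditions on the contact points, are given in \cite{ABC25}.

\subsection{Results}
Our main result solves Problem~\ref{prob:central}.

\begin{thm}[Sharp volume ratio along the axis]\label{thm:main}
Let $K\subset\R^d$ be a convex body and $F$ a linear subspace of dimension $s\in\{1,\dots,d\}$. Suppose that an origin-centered ellipsoid $E$ has the largest volume among the ellipsoids of revolution with axis $F$ in $K$. Then
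\begin{equation}\label{eq:main}
\frac{\vol_s(K\cap F)}{\vol_s(E\cap F)}\leq
\sqrt{\frac{d+1}{(s+1)(d+1-s)}}
\parenth{\frac{d(d+1)}{s(s+1)}}^{\frac s2}
\frac{\vol_s\Delta_J^s}{\vol_s\ball{s}}.
\end{equation}
Let $G$ be the linear hull of $s$ vertices of $\Delta_J^d$. Equality holds if and only if some linear bijection $F\to G$ maps $E\cap F$ onto $\ball{d}\cap G$ and $K\cap F$ onto $\Delta_J^d\cap G$. In particular, the bound is attained for all $d$ and $s$.
\end{thm}

The constant in \eqref{eq:old} is that in \eqref{eq:main} multiplied by
\[
(s+1)^{\frac{s+1}{2(d+1)}}\sqrt{\frac{d+1-s}{d+1}}.
\]
This factor exceeds $1$ for $1\leq s<d$, by the weighted AM--GM inequality. It is unbounded: for $s=\lfloor\gamma d\rfloor$ with $\gamma\in(0,1)$ fixed, its order is $d^{\gamma/2}$.

Theorem~\ref{thm:main} will be deduced from the following solution of Problem~\ref{prob:affine} for $0\leq h\leq h_{d,k}$. Set
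\[
C(d,k,h)=
\sqrt{\frac{d(d+1)}{(k+1)\parenth{d(d+1-k)-kh^2}}}
\parenth{\frac{d(d+1)}{k(k+1)}}^{\frac k2}.
\]

\begin{thm}[Sharp bounds for affine sections]\label{thm:affine}
Let $K\subset\R^d$ be a convex body in John position with fixed axis $F$. Let $H\subset F$ be an affine subspace of dimension $k\geq1$ at distance $h\leq h_{d,k}$ from the origin. Then
\begin{enumerate}[label=(\arabic*)]
\item\label{item:ell} every $k$-dimensional ellipsoid $D\subset K\cap H$ satisfies
\[
\vol_kD\leq C(d,k,h)\vol_k\ball{k};
\]
\item\label{item:vol} the section itself satisfies
\[
\vol_k(K\cap H)\leq C(d,k,h)\vol_k\Delta_J^k
=\frac{\parenth{d(d+1)}^{\frac{k+1}{2}}}{k!\,\sqrt{d(d+1-k)-kh^2}};
\]
\item\label{item:eq} equality holds in \ref{item:vol} if and only if $K\cap H=\conv\{x_0,\dots,x_k\}$, where
\[
|x_1|=\dots=|x_k|=d
\quad\text{and}\quad
\iprod{x_i}{x_j}=-d\quad\text{for }0\leq i<j\leq k.
\]
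\end{enumerate}
For every such $F$ and $H$, both bounds are attained when $K$ is a suitable orthogonal image of $\Delta_J^d$.
\end{thm}

As $h$ runs from $0$ to $h_{d,k}$, the bound increases from the central value to the volume of a $k$-face of $\Delta^d_J$. We do not determine the maximum for $h>h_{d,k}$. For the simplex, we obtain the theorems of Webb and Dirksen in every codimension, with no assumption on the vertices.

\begin{cor}[Largest sections of the regular simplex]\label{cor:simplex}
Let $\Delta\subset\R^d$ be a regular simplex of edge length $\sqrt2$, and let $H$ be an affine subspace of dimension $k\geq1$ at distance $\rho$ from its centroid, where $\rho^2\leq\frac1{k+1}-\frac1{d+1}$. Then
\[
\vol_k(\Delta\cap H)\leq\frac1{k!}\parenth{\frac{d+1-k}{d+1}-k\rho^2}^{-\frac12}.
\]
Equality holds if and only if $H$ is the affine hull of $k$ vertices and a point of the face spanned by the other vertices. For $\rho=0$, this means that $H$ contains $k$ vertices.
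\end{cor}

We bound inscribed ellipsoids first and then apply the volume ratio theorem inside the section, as in the argument for $k$-faces recalled above. Following \cite{Ba91,AB23}, we view the section as the intersection of a cone with a hyperplane, where the normals of the cone form a decomposition of the identity. The new step is to add one redundant normal to this decomposition, in the direction in which the normal of the hyperplane differs from the weighted sum of the normals of the cone. This reduces the problem to an inequality in one variable. Rank-one changes of a decomposition of the identity have been used before, to derive necessary conditions for extremal sections of the cube \cite{IT21,Ky26}.

Section~\ref{sec:cones} contains the estimate for ellipsoids in cones, and Section~\ref{sec:proofs} derives the three results above from it. In Section~\ref{sec:tight}, we turn to two other bounds in \cite[Theorem~1.7]{ILNS}. We observe that the volume bound for symmetric bodies is always attained, and we find the optimal inradius bound when the axis is a hyperplane. The inequality in one variable is proved in Appendix~\ref{sec:app}.

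\subsection{Notation}
We write $[m]=\{1,\dots,m\}$. The orthogonal projection onto a subspace $V$ is $P_V$, the identity on $V$ is $\id_V$, and $v\otimes v$ is the operator $x\mapsto\iprod{v}{x}v$. A vector $v$ is \emph{non-negative on} a set $D$ if $\iprod{v}{x}\geq0$ for all $x\in D$. The simplex $\Delta_J^k$ has edge length $\sqrt{2k(k+1)}$, and
\begin{equation}\label{eq:volsimplex}
\vol_k\Delta_J^k=\frac{k^{\frac k2}(k+1)^{\frac{k+1}2}}{k!}.
\end{equation}

\section{Ellipsoids in cones}\label{sec:cones}

In this section, $k\geq1$ and $n=k+1$. For a $k$-dimensional ellipsoid $D$ in a hyperplane $\{x\in\R^n:\iprod{p}{x}=1\}$, define
\[
\Phi(D)=\frac{k^{\frac k2}n^{\frac n2}}{|p|}\cdot\frac{\vol_kD}{\vol_k\ball{k}}.
\]
We first bound $\Phi(D)$ in terms of an arbitrary family of vectors that are non-negative on $D$, and then we choose the family.

\subsection{A determinant bound}
The following inequality is due to Ball \cite{Ba89}. We include the short proof.

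\begin{lem}\label{lem:hadamard}
Let finitely many unit vectors $\eta_i\in\R^n$ and positive weights $\gamma_i$ satisfy $\sum_i\gamma_i\eta_i\otimes\eta_i=\id_{\R^n}$. Then every invertible operator $T$ on $\R^n$ satisfies
\[
|\det T|\leq\prod_i|T\eta_i|^{\gamma_i}.
\]
\end{lem}

\begin{proof}
Let $f_1,\dots,f_n$ be an orthonormal eigenbasis of $T^\top T$, with eigenvalues $\sigma_1,\dots,\sigma_n$. By concavity,
\[
\ln|T\eta_i|^2=\ln\sum_{j\in[n]}\iprod{\eta_i}{f_j}^2\sigma_j
\geq\sum_{j\in[n]}\iprod{\eta_i}{f_j}^2\ln\sigma_j.
\]
Multiply by $\gamma_i$, sum over $i$, and use $\sum_i\gamma_i\iprod{\eta_i}{f_j}^2=1$.
\end{proof}

\begin{lem}\label{lem:det}
Let $D$ be a $k$-dimensional ellipsoid in $\{x\in\R^n:\iprod{p}{x}=1\}$. Let $(v_i)$ be a finite family of non-zero vectors that span $\R^n$ and are non-negative on $D$. Suppose that $p=\sum_i\beta_ir_iv_i$ with $\beta_i,r_i>0$, and set
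\[
S=\sum_i\beta_iv_i\otimes v_i,\qquad w_i=\iprod{S^{-1}v_i}{v_i}.
\]
Then
\begin{equation}\label{eq:det}
\Phi(D)\leq\frac1{\sqrt{\det S}}\prod_i\parenth{\frac{\sqrt{w_i}}{r_i}}^{\beta_iw_i}.
\end{equation}
If equality holds, then every hyperplane $v_i^\perp$ meets $D$.
\end{lem}

\begin{proof}
Write $D=z+M\ball{k}$, where $M$ is an $n\times k$ matrix. Define $T\colon\R^n\to\R\times\R^k=\R^n$ by
\[
Tv=\sqrt n\parenth{\iprod{z}{v},\,\sqrt k\,M^\top v}.
\]
The columns of $M$ span $p^\perp$, and $z$ is at distance $1/|p|$ from $p^\perp$. Hence
\[
|\det T|=n^{\frac n2}k^{\frac k2}\,\frac{\sqrt{\det M^\top M}}{|p|}=\Phi(D).
\]
The minimum of $\iprod{v_i}{\cdot}$ on $D$ is $\iprod{z}{v_i}-|M^\top v_i|\geq0$. Since $n=k+1$, we get
\begin{equation}\label{eq:touch}
|Tv_i|\leq n\iprod{z}{v_i},
\end{equation}
with equality only if $v_i^\perp$ meets $D$.

The unit vectors $\eta_i=S^{-1/2}v_i/\sqrt{w_i}$ and the weights $\gamma_i=\beta_iw_i$ satisfy the assumption of Lemma~\ref{lem:hadamard}. Taking traces, $\sum_i\gamma_i=n$. We apply that lemma to $TS^{1/2}$ and obtain
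\[
\Phi(D)\sqrt{\det S}\leq\prod_i\parenth{\frac{|Tv_i|}{\sqrt{w_i}}}^{\gamma_i}
=\prod_i\parenth{\frac{\sqrt{w_i}}{r_i}}^{\gamma_i}\cdot
\prod_i\parenth{\frac{r_i|Tv_i|}{w_i}}^{\gamma_i}.
\]
By the AM--GM inequality and \eqref{eq:touch}, the last product is at most
\[
\parenth{\frac1n\sum_i\beta_ir_i|Tv_i|}^n\leq\iprod{z}{p}^n=1.
\]
This proves \eqref{eq:det}, and equality there forces equality in \eqref{eq:touch} for each $i$.
\end{proof}

\subsection{Adding one normal}
The next estimate is the core of the paper.

\begin{prp}\label{prp:cone}
Let unit vectors $v_1,\dots,v_m\in\R^n$ and positive weights $\beta_1,\dots,\beta_m$ satisfy
\begin{equation}\label{eq:iso}
\sum_{i\in[m]}\beta_iv_i\otimes v_i=\id_{\R^n},
\end{equation}
and let $p=\sum_{i\in[m]}\beta_ia_iv_i$ with $a_1,\dots,a_m\geq1$. Let $D$ be a $k$-dimensional ellipsoid in $\{x\in\R^n:\iprod{p}{x}=1\}$ on which all the $v_i$ are non-negative. Then
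\begin{equation}\label{eq:cone}
\Phi(D)^{-2}\geq|p|^2-k.
\end{equation}
If equality holds, then every hyperplane $v_i^\perp$ meets $D$.
\end{prp}

\begin{proof}
Set $b=\sum_{i\in[m]}\beta_iv_i$. By \eqref{eq:iso}, $\sum_i\beta_i=n$, and the Cauchy--Schwarz inequality gives
\[
|b|^2=\sum_{i\in[m]}\beta_i\iprod{b}{v_i}\leq\sqrt n\,|b|.
\]
Thus $|b|^2\leq k+1$. If $p=b$, then Lemma~\ref{lem:det} with $r_i=1$ gives $\Phi(D)^{-2}\geq1\geq|p|^2-k$, and both assertions follow.

Otherwise, write $p=b+tv_0$ with $t>0$ and $|v_0|=1$. The vector $v_0$ is non-negative on $D$, because $tv_0=\sum_{i\in[m]}\beta_i(a_i-1)v_i$. Put $\omega=\iprod{b}{v_0}$, so that
\begin{equation}\label{eq:normp}
|p|^2-k\leq1+2t\omega+t^2.
\end{equation}
Put also $\tau_i=\iprod{v_i}{v_0}\in[-1,1]$ for $0\leq i\leq m$. Then $\tau_0=1$ and
\begin{equation}\label{eq:moments}
\sum_{i\in[m]}\beta_i\tau_i=\omega,\qquad
\sum_{i\in[m]}\beta_i\tau_i^2=1,\qquad
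\sum_{i\in[m]}\beta_i\tau_iv_i=v_0.
\end{equation}

We introduce two parameters,
\[
\lambda=\frac{t}{(1+t)^2}\qquad\text{and}\qquad c=\frac{t-\lambda}{1+t}.
\]
They satisfy
\begin{equation}\label{eq:param}
0<\lambda\leq\frac14,\qquad
1-c=\frac{1+\lambda}{1+t}>0,\qquad
c=(t+1)(t+2)\lambda^2\geq\lambda^2.
\end{equation}
We apply Lemma~\ref{lem:det} to the enlarged family $v_0,v_1,\dots,v_m$, with
\[
\beta_0=\frac{c}{1-c}=\frac{t-\lambda}{1+\lambda}
\qquad\text{and}\qquad
r_i=1+\lambda\tau_i>0\quad\text{for }0\leq i\leq m.
\]
This choice is admissible, since \eqref{eq:moments} gives
\[
\sum_{i=0}^m\beta_ir_iv_i=(t-\lambda)v_0+b+\lambda v_0=p.
\]
Here $S=\id_{\R^n}+\beta_0v_0\otimes v_0$. Consequently,
\[
\det S=\frac1{1-c},\qquad S^{-1}=\id_{\R^n}-c\,v_0\otimes v_0,\qquad w_i=1-c\tau_i^2,
\]
and \eqref{eq:det} becomes
\begin{equation}\label{eq:logphi}
\ln\Phi(D)\leq\frac12\ln(1-c)+\sum_{i=0}^m\beta_ig(\tau_i),
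\quad\text{where}\quad
g(\tau)=(1-c\tau^2)\ln\frac{\sqrt{1-c\tau^2}}{1+\lambda\tau}.
\end{equation}

By \eqref{eq:param} and Lemma~\ref{lem:onevar}, we have $g(\tau)\leq(g(1)+\lambda)\tau^2-\lambda\tau$ on $[-1,1]$. We use this for $i\in[m]$ and sum with the help of \eqref{eq:moments}:
\[
\sum_{i=0}^m\beta_ig(\tau_i)\leq(\beta_0+1)g(1)-\lambda(\omega-1)
=\ln\frac{\sqrt{1-c}}{1+\lambda}-\lambda(\omega-1).
\]
In view of \eqref{eq:param}, it follows that $\ln\Phi(D)\leq-\ln(1+t)-\lambda(\omega-1)$. Therefore,
\[
\Phi(D)^{-2}\geq(1+t)^2e^{2\lambda(\omega-1)}
\geq(1+t)^2\bigl(1+2\lambda(\omega-1)\bigr)
=1+2t\omega+t^2.
\]
Together with \eqref{eq:normp}, this is \eqref{eq:cone}. Equality in \eqref{eq:cone} forces equality in \eqref{eq:logphi}, so the last assertion follows from Lemma~\ref{lem:det}.
\end{proof}

\section{Proof of Theorems \ref{thm:affine} and \ref{thm:main}}\label{sec:proofs}

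We rely on two known results. The first is the John-type condition for ellipsoids of revolution.

\begin{lem}[{\cite[Corollary~5.1]{ILNS}}]\label{lem:john}
If $K\subset\R^d$ is in John position with fixed axis $F$, then there exist unit vectors $u_1,\dots,u_m$ and positive weights $\alpha_1,\dots,\alpha_m$ such that $\iprod{x}{u_i}\leq1$ for all $x\in K$ and $i\in[m]$, and
\[
\sum_{i\in[m]}\alpha_iP_Fu_i\otimes P_Fu_i=P_F,\qquad
\sum_{i\in[m]}\alpha_iu_i=\origin,\qquad
\sum_{i\in[m]}\alpha_i=d.
\]
\end{lem}

The second is the volume ratio theorem of Ball \cite{Ba91}, whose equality case is due to Barthe \cite{Bar98}.

\begin{lem}[Volume ratio theorem]\label{lem:vr}
If $D$ is the largest volume ellipsoid in a convex body $L\subset\R^k$, then
\[
\frac{\vol_kL}{\vol_kD}\leq\frac{\vol_k\Delta_J^k}{\vol_k\ball{k}},
\]
with equality if and only if $L$ is a simplex.
\end{lem}

\subsection{Lifting the section}
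Let $K,F,H$ be as in Theorem~\ref{thm:affine}, and set $L=K\cap H$. We may assume that $L$ is $k$-dimensional; the condition in \ref{item:eq} forces this, as is seen from \eqref{eq:liftprod} below. Take $u_i$ and $\alpha_i$ from Lemma~\ref{lem:john}. In the space $F\times\R$, define
\[
\widetilde x=\frac{(x,\sqrt d)}{\sqrt{d(d+1)}}\quad(x\in F),\qquad
q_i=\frac{(-\sqrt d\,P_Fu_i,\,1)}{\sqrt{d+1}},\qquad
\delta_i=\frac{d+1}{d}\alpha_i.
\]
The map $x\mapsto\widetilde x$ divides $k$-dimensional volumes by $(d(d+1))^{k/2}$, and
\begin{equation}\label{eq:liftprod}
\iprod{\widetilde x}{\widetilde y}=\frac{\iprod{x}{y}+d}{d(d+1)},\qquad
\iprod{\widetilde x}{q_i}=\frac{1-\iprod{x}{u_i}}{d+1}
\qquad(x,y\in F).
\end{equation}
In particular, each $q_i$ is non-negative on the image $\widetilde L$ of $L$. Moreover, $|q_i|\leq1$, and Lemma~\ref{lem:john} yields
\[
\sum_{i\in[m]}\delta_iq_i\otimes q_i=\id_{F\times\R},\qquad
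\sum_{i\in[m]}\delta_iq_i=(\origin,\sqrt{d+1}).
\]

Let $V$ be the linear hull of $\widetilde H$; its dimension is $n=k+1$. We discard the indices with $P_Vq_i=\origin$, and for the others we set
\[
v_i=\frac{P_Vq_i}{|P_Vq_i|},\qquad
\beta_i=\delta_i|P_Vq_i|^2,\qquad
a_i=\frac1{|P_Vq_i|}\geq1.
\]
The unit vectors $v_i$ are non-negative on $\widetilde L$, and
\begin{equation}\label{eq:projected}
\sum_i\beta_iv_i\otimes v_i=\id_V,\qquad
p:=\sum_i\beta_ia_iv_i=P_V(\origin,\sqrt{d+1}).
\end{equation}
It follows that $\widetilde H=\{y\in V:\iprod{p}{y}=1\}$. The distance of this hyperplane from the origin is $1/|p|$, so
\begin{equation}\label{eq:dist}
\frac1{|p|^2}=\frac{h^2+d}{d(d+1)},\qquad
\frac{|p|^2-k}{|p|^2}=\frac{d(d+1-k)-kh^2}{d(d+1)}.
\end{equation}
The assumption $h\leq h_{d,k}$ is equivalent to $|p|^2\geq k+1$.

\subsection{The two inequalities}
Let $D\subset L$ be a $k$-dimensional ellipsoid. Proposition~\ref{prp:cone}, applied to $\widetilde D$ in $V$, gives
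\begin{equation}\label{eq:liftedell}
\frac{\vol_k\widetilde D}{\vol_k\ball{k}}\leq
\frac{1}{k^{\frac k2}(k+1)^{\frac{k+1}2}}\cdot\frac{|p|}{\sqrt{|p|^2-k}}.
\end{equation}
Multiplying by $(d(d+1))^{k/2}$ and using \eqref{eq:dist}, we get assertion~\ref{item:ell} of Theorem~\ref{thm:affine}. Assertion~\ref{item:vol} follows from it by Lemma~\ref{lem:vr}. By \eqref{eq:volsimplex}, the lifted form of \ref{item:vol} is
\begin{equation}\label{eq:liftedvol}
\vol_k\widetilde L\leq\frac{|p|}{k!\,\sqrt{|p|^2-k}}.
\end{equation}

\subsection{The case of equality}
We start with a special case. Suppose that
\begin{equation}\label{eq:orth}
\widetilde L=\conv\{f_0/\ell_0,\dots,f_k/\ell_k\}
\end{equation}
for an orthonormal basis $f_0,\dots,f_k$ of $V$ and positive numbers $\ell_0,\dots,\ell_k$. Then $p=\sum_j\ell_jf_j$. Computing the volume of the pyramid over $\widetilde L$ with apex $\origin$ in two ways, we find $\vol_k\widetilde L=|p|/(k!\,\ell_0\cdots\ell_k)$. Hence equality holds in \eqref{eq:liftedvol} exactly when
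\begin{equation}\label{eq:prod}
\prod_{j=0}^k\ell_j^2=1+\sum_{j=0}^k(\ell_j^2-1).
\end{equation}
By \eqref{eq:liftprod}, the condition in \ref{item:eq} says precisely that \eqref{eq:orth} holds with $\ell_1=\dots=\ell_k=1$. In that case \eqref{eq:prod} is true, so the condition is sufficient.

Conversely, assume equality in \ref{item:vol}. By Lemma~\ref{lem:vr}, $L$ is a simplex, and its largest volume ellipsoid $D$ gives equality in \eqref{eq:liftedell}. By Proposition~\ref{prp:cone}, each functional $\iprod{v_i}{\cdot}$ vanishes at a point of $\widetilde D$. This functional is non-negative on $\widetilde L$, and it is not identically zero there, since $\widetilde L$ spans $V$. So the point belongs to the relative boundary of $\widetilde L$. The largest ellipsoid in a simplex meets the boundary only at the centroids of the facets. Therefore $\iprod{v_i}{\cdot}$ vanishes on a whole facet of $\widetilde L$.

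Thus every $v_i$ is one of the inner unit facet normals $f_0,\dots,f_k$ of the simplicial cone generated by $\widetilde L$. Collecting equal vectors in \eqref{eq:projected}, we get
\[
\sum_{j=0}^k\gamma_jf_j\otimes f_j=\id_V,\qquad
p=\sum_{j=0}^k\ell_jf_j,\qquad\text{where }\ell_j\geq\gamma_j\geq0.
\]
Since $\dim V=k+1$, the first identity says that the square matrix with columns $\sqrt{\gamma_j}f_j$ is orthogonal. So the $f_j$ are orthonormal and all $\gamma_j=1$. Consequently, \eqref{eq:orth} holds with all $\ell_j\geq1$, and so does \eqref{eq:prod}. Expanding $\prod_j\bigl(1+(\ell_j^2-1)\bigr)$, we see that at most one $\ell_j$ exceeds $1$. After relabeling, $\ell_1=\dots=\ell_k=1$, which proves~\ref{item:eq}.

\subsection{The regular simplex}\label{sec:simplex}
Let $y_1,\dots,y_{d+1}$ be the vertices of $\Delta_J^d$. Then $|y_i|=d$ and $\iprod{y_i}{y_j}=-d$ for $i\neq j$, and the facet opposite to $y_i$ lies in the hyperplane $\{x:\iprod{x}{y_i}=-d\}$. For a point $x_0$ of the face $Q=\conv\{y_{k+1},\dots,y_{d+1}\}$, let $H(x_0)$ be the affine hull of $x_0,y_1,\dots,y_k$. An affine combination of these $k+1$ points has non-negative barycentric coordinates in $\Delta_J^d$ if and only if all its coefficients are non-negative. Hence
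\[
\Delta_J^d\cap H(x_0)=\conv\{x_0,y_1,\dots,y_k\},
\]
and this simplex satisfies the condition in \ref{item:eq}.

The distance of $H(x_0)$ from the origin is continuous in $x_0$. It equals $0$ at the centroid of $Q$ and $h_{d,k}$ at a vertex of $Q$. So every $H$ as in Theorem~\ref{thm:affine} is the image of some $H(x_0)$ under an orthogonal map $U$. The body $U\Delta_J^d$ is in John position with fixed axis $F$, and it gives equality in \ref{item:vol}. By Lemma~\ref{lem:vr}, the largest ellipsoid in its section by $H$ gives equality in \ref{item:ell}. This finishes the proof of Theorem~\ref{thm:affine}.

\begin{proof}[Proof of Corollary~\ref{cor:simplex}]
A similarity of ratio $\sqrt{d(d+1)}$ takes $\Delta$ to $\Delta_J^d$, and the inequality becomes \ref{item:vol} with $F=\R^d$ and $h^2=d(d+1)\rho^2$. We have just seen that the subspaces $H(x_0)$ give equality. Conversely, the only points of norm $d$ in $\Delta_J^d$ are its vertices. So the points $x_1,\dots,x_k$ in \ref{item:eq} are distinct vertices, and $x_0$ lies in the facet opposite to each of them.
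\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Write $E=A\ball{d}$ with an $F$-operator $A$. The $F$-operators form a group, so $A^{-1}K$ is in John position with fixed axis $F$. Since $A$ maps $F$ onto itself, we may assume that $E=\ball{d}$. Then \eqref{eq:main} is Theorem~\ref{thm:affine}\,\ref{item:vol} with $H=F$, $k=s$ and $h=0$.

We may take $G$ to be the linear hull of $y_1,\dots,y_s$. Then $G=H(y_0)$, where $y_0$ is the centroid of the remaining vertices. By Subsection~\ref{sec:simplex}, the stated condition implies equality. Conversely, assume equality, and take $x_0,\dots,x_s$ from Theorem~\ref{thm:affine}\,\ref{item:eq}. The vectors $x_1,\dots,x_s$ have the same Gram matrix as the basis $y_1,\dots,y_s$ of $G$. Hence a linear isometry $F\to G$ sends $x_i$ to $y_i$ for $i\in[s]$. It sends $x_0$ to $y_0$, the only point of $G$ whose inner product with each of $y_1,\dots,y_s$ is $-d$. This is the required map. \qed

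\section{Tightness of the other bounds}\label{sec:tight}

In this section, $K$, $F$ and $E$ are as in Theorem~\ref{thm:main}, and $1\leq s\leq d-1$.

\subsection{Volume ratio for symmetric bodies}
For $K=-K$, it is shown in \cite[Theorem~1.7]{ILNS} that
\begin{equation}\label{eq:sym}
\frac{\vol_s(K\cap F)}{\vol_s(E\cap F)}\leq\parenth{\frac ds}^{\frac s2}\frac{2^s}{\vol_s\ball{s}}.
\end{equation}
Conjecture~5.10 of that paper proposes to replace $(d/s)^{s/2}$ by $\sqrt{d_1\cdots d_s}$, where the integers $d_i$ have sum $d$ and differ by at most one. For the cube, this is the theorem of \cite{Ky26}. For general bodies, however, \eqref{eq:sym} cannot be improved. Polytopes in John position attaining it were constructed in \cite{ABC25} in the range $s\geq d/2$, and the following simple example covers all $d$ and $s$.

\begin{prp}
Equality in \eqref{eq:sym} is attained for all $1\leq s\leq d-1$. Hence \cite[Conjecture~5.10]{ILNS} fails whenever $s$ does not divide $d$.
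\end{prp}

\begin{proof}
Let $e_1,\dots,e_d$ be an orthonormal basis whose first $s$ vectors span $F$. Consider the $4s(d-s)$ unit vectors
\[
u=\pm\sqrt{\frac sd}\,e_i\pm\sqrt{\frac{d-s}d}\,e_j,\qquad i\leq s<j,
\]
and let $K$ be the intersection of the half-spaces $\{x:\iprod{x}{u}\leq1\}$. These vectors have sum $\origin$, and $\sum_uu\otimes u=\frac{4s(d-s)}d\id_{\R^d}$. By the sufficiency of John's condition \cite{Ba92}, $\ball{d}$ is the largest volume ellipsoid in $K$. The section $K\cap F$ is a cube of edge length $2\sqrt{d/s}$, so equality holds in \eqref{eq:sym}. If $s$ does not divide $d$, then $d_1\cdots d_s<(d/s)^s$ by the AM--GM inequality.
\end{proof}

\subsection{Inradius in \texorpdfstring{$F^\perp$}{the orthogonal complement}}
By \cite[Theorem~1.7]{ILNS}, the inradius of $K\cap F^\perp$ within $F^\perp$ is at most $\frac d{d-s}$ times the radius of $E\cap F^\perp$. The tightness example in \cite[Appendix~A]{ILNS} requires $d-s\geq2$. In the remaining case, the factor $d$ can be nearly halved.

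\begin{prp}
If $s=d-1$, then
\[
\inrad(K\cap F^\perp)\leq\frac{d+1}2\cdot\mathrm{radius}(E\cap F^\perp),
\]
and the factor $\frac{d+1}2$ is optimal.
\end{prp}

\begin{proof}
As before, we may assume that $E=\ball{d}$. Since $F^\perp$ is a line, every $F^\perp$-operator is an $F$-operator. So $K$ is also in John position with fixed axis $F^\perp$. By Theorem~\ref{thm:affine}\,\ref{item:vol} with $k=1$ and $h=0$, the segment $K\cap F^\perp$ has length at most $d+1$. This length is attained when $K=\Delta_J^d$ and $F^\perp$ passes through a vertex.
\end{proof}

\appendix
\section{An inequality in one variable}\label{sec:app}

It remains to prove the quadratic majorant used in Proposition~\ref{prp:cone}.

\begin{lem}\label{lem:onevar}
Let $\lambda>0$ and $\lambda^2\leq c<1$. Then the function
\[
g(\tau)=(1-c\tau^2)\ln\frac{\sqrt{1-c\tau^2}}{1+\lambda\tau}
\]
satisfies $g(\tau)+\lambda\tau\leq(g(1)+\lambda)\tau^2$ for all $\tau\in[-1,1]$.
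\end{lem}

\begin{proof}
Both sides vanish at $\tau=0$, so let $\tau\neq0$. For $x>-1$, we have
\[
x-\ln(1+x)=x^2\int_0^1\frac{r\,\mathrm{d}r}{1+rx}.
\]
Using this with $x=\lambda\tau$, we write
\begin{equation}\label{eq:split}
\frac{g(\tau)+\lambda\tau}{\tau^2}=\frac{\varphi(\tau^2)}{2\tau^2}+\psi(\lambda\tau),
\end{equation}
where
\[
\varphi(y)=(1-cy)\ln(1-cy),\qquad
\psi(x)=c\ln(1+x)+\lambda^2\int_0^1\frac{r\,\mathrm{d}r}{1+rx}.
\]
The function $\varphi$ is convex on $[0,1]$ and $\varphi(0)=0$. Hence $\varphi(\tau^2)\leq\tau^2\varphi(1)$. The function $\psi$ is non-decreasing on $(-1,\infty)$, because
\[
\psi'(x)=\frac c{1+x}-\lambda^2\int_0^1\frac{r^2\,\mathrm{d}r}{(1+rx)^2}
\geq\frac c{1+x}-\lambda^2\int_0^1\frac{\mathrm{d}r}{(1+rx)^2}
=\frac{c-\lambda^2}{1+x}\geq0.
\]
So both terms on the right-hand side of \eqref{eq:split} are largest at $\tau=1$, where their sum is $g(1)+\lambda$.
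\end{proof}

\end{document}
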